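# Exact stability threshold of directional shrinkage crack patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the stability problem for the tips of an array of straight cracks following a drying front through an elastic layer on an elastic foundation. For any spacing, adhesion and front profile, we prove that the least stable perturbation is the one in which alternate cracks lag, and we obtain its threshold as an explicit integral. For an exponential front, the linear threshold also guarantees stability against alternating perturbations of any amplitude. We obtain the minimum stable spacing exactly for a uniform drying gradient, and for a sharp front at moderate stress. The results give a band of stable spacings, and a qualitative explanation of why a step in depth doubles the spacing on a rough substrate but not on a slippery one.

## I. Introduction

A layer which shrinks while attached to a substrate usually breaks into an irregular network of polygons. If it dries from one end, it can instead develop a regular array of parallel cracks whose tips travel with the drying front [1,2]. Two effects compete in such an array. A crack which moves ahead shields its neighbors and gains at their expense, but it also enters material which is less stressed. In this paper we calculate the balance between these effects exactly.

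Shorlin, de Bruyn, Graham and Morris [2] found that sharp fronts strongly order the cracks in alumina slurries. The spacing was insensitive to the front speed and did not normally undergo the repeated halving proposed by Komatsu and Sasa [3]. When the depth increased suddenly by about 50%, the spacing was unchanged on teflon but doubled on rough sandpaper. They inferred that a range of spacings can propagate stably, but did not determine its limits.

The arrest of alternate cooling cracks was analyzed by Nemat-Nasser et al. [4] and by Bažant and coworkers [5]. Bahr and coworkers developed numerical bifurcation analyses and scaling laws, including cases in which the cracks affect the drying [6–8]. Mühlhaus et al. [9] used a dipole approximation. In spring-network simulations, Hayakawa [10] found a spacing proportional to the 2/3 power of the front width. Xia and Hutchinson [11] treated parallel cracks in a uniformly stressed film, with the foundation model which we adopt.

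The closest work is that of Jagla [12], who modeled the experiments of Ref. [2] with a sharp front and no substrate. He argued heuristically that the alternating mode should be the critical one, and found its threshold numerically. The scalar analogue, competing Laplacian needles, can be treated by conformal mapping [13]. In plane elasticity, however, a general perturbation couples opening to sliding and leads to a matrix Wiener–Hopf problem. We know of no earlier proof that the alternating mode is critical in this setting, and no exact formula for its threshold. We obtain both, with adhesion included, by bounding the matrix problem with a scalar one which is exact for that mode.

Section II defines the model. Section III treats the motion of the tips and then the spacings which it allows. We compare with earlier work in Sec. IV and conclude in Sec. V.

## II. Model

The layer has depth $d$, Young's modulus $E$ and Poisson ratio $0\le\nu\le1/2$, and is in plane stress. Let $M=E/(1-\nu^2)$ and $\mu=M(1-\nu)/2$. As in Ref. [11], the displacement $\mathbf u$, strain $e$ and stress $\sigma$ obey

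$$\nabla\cdot\sigma=k\mathbf u,\qquad \sigma=M[(1-\nu)e+\nu(\operatorname{tr}e)I]+s(x)I. \tag{1}$$

Here $s$ is the shrinkage stress and $x$ is measured in the frame of a front moving at speed $v$. The substrate enters through the length $\ell=(M/k)^{1/2}$. This is of order $d$ for firm adhesion and much larger for a slippery substrate.

In an uncracked layer, Eq. (1) gives $\ell^2\sigma_{xx}''=\sigma_{xx}-s$. The stress $\sigma_{yy}$ available to open cracks is therefore

$$p(x)=(1-\nu)s(x)+\frac{\nu}{2\ell}\int e^{-|x-x'|/\ell}s(x')\,dx'. \tag{2}$$

Crack $n$ is straight and traction free, and occupies $y=n\lambda$, $x<a_n$. Its two stress intensity factors form a vector $K_n$, and its tip moves according to

$$\dot a_n=V(|K_n|^2)-v. \tag{3}$$

The function $V$ is arbitrary, except that $V(0)=0$, $V'>0$ and $V$ is unbounded. We define $K_c$ by $V(K_c^2)=v$. The Griffith criterion is the limit of steep $V$, in which $K_c$ is independent of speed.

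In a flat array all $a_n=a$, and the tips are in pure opening with a common intensity $K(a)$. Steady propagation requires $K(a)=K_c$. The restoring effect of the front is measured by

$$g=-\frac{d\ln K}{da}. \tag{4}$$

## III. Results

### A. Dynamics

We first find the interaction between cracks. For fields proportional to $e^{iqx}$, define

$$\alpha^2=q^2+k/M,\qquad \beta^2=q^2+k/\mu,\qquad \gamma=q^2+\beta^2 .$$

Decaying solutions of the homogeneous form of Eq. (1) in $y>0$ are $\mathbf u=(\phi_x+\psi_y,\ \phi_y-\psi_x)$, with $\phi\propto e^{-\alpha y}$ and $\psi\propto e^{-\beta y}$. Their stresses are

$$\sigma_{yy}=\mu(\gamma\phi+2iq\beta\psi),\qquad \sigma_{xy}=\mu(\gamma\psi-2iq\alpha\phi).$$

By symmetry, a normal displacement jump on $y=0$ has $\sigma_{xy}=0$ there, and a tangential jump has $\sigma_{yy}=0$. It follows that a jump $\delta$ produces the traction $-W(y)\delta$ at height $y$, where

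$$\begin{aligned}
W_{yy}&=\frac{\mu^2}{2k}\Big[\frac{\gamma^2}{\alpha}e^{-\alpha|y|}-4q^2\beta e^{-\beta|y|}\Big],\\
W_{xx}&=\frac{\mu^2}{2k}\Big[\frac{\gamma^2}{\beta}e^{-\beta|y|}-4q^2\alpha e^{-\alpha|y|}\Big],\\
W_{xy}&=W_{yx}=-i\,\mathrm{sgn}(y)\,\frac{\mu^2q\gamma}{k}\big(e^{-\alpha|y|}-e^{-\beta|y|}\big).
\end{aligned}\tag{5}$$

At large $|q|$, $W(0)=(E\alpha/4)[I+O(q^{-2})]$, while $W(y\ne0)$ is exponentially small.

For a Bloch wave of jumps $\delta e^{in\theta}$, summing over the lines $y=n\lambda$ gives a $2\times2$ matrix $W_\theta$. It is Hermitian and positive definite, because $\delta^\dagger W_\theta\delta$ is twice the energy per strip, including the substrate energy. At $\theta=0$ and $\pi$ the off-diagonal terms cancel, and the normal entries are $\Lambda_0/2$ and $\Lambda_\pi/2$, with

$$\begin{aligned}
\Lambda_0&=\frac{\mu^2}{k}\Big[\frac{\gamma^2}{\alpha}\coth\frac{\alpha\lambda}{2}-4q^2\beta\coth\frac{\beta\lambda}{2}\Big],\\
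\Lambda_\pi&=\frac{\mu^2}{k}\Big[\frac{\gamma^2}{\alpha}\tanh\frac{\alpha\lambda}{2}-4q^2\beta\tanh\frac{\beta\lambda}{2}\Big].
\end{aligned}\tag{6}$$

These are the stiffnesses of a strip with shear-free faces against squeezing and bending. They are the classical Rayleigh–Lamb functions at imaginary frequency. Since $\gamma^2>4q^2\beta^2$ and $\alpha<\beta$,

$$\partial_\lambda\Lambda_0=-\frac{\mu^2}{2k}\Big[\frac{\gamma^2}{\sinh^2(\alpha\lambda/2)}-\frac{4q^2\beta^2}{\sinh^2(\beta\lambda/2)}\Big]<0 .$$

The same calculation with cosh in place of sinh gives $\partial_\lambda\Lambda_\pi>0$. The two functions have a common limit as $\lambda\to\infty$. Thus $\Lambda_0/\Lambda_\pi$ exceeds one and decreases strictly with $\lambda$.

For general $\theta$, let the faces of a strip have normal displacements $u_b\pm u_s$. The energy is least when the faces are free of shear, so twice the energy is at least $2\Lambda_0|u_s|^2+2\Lambda_\pi|u_b|^2$. The opening between adjacent strips has magnitude

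$$|\delta_y|=2\,|iu_b\sin(\theta/2)-u_s\cos(\theta/2)| .$$

The Cauchy–Schwarz inequality then gives, whatever the sliding $\delta_x$,

$$\delta^\dagger W_\theta\delta\ge\tfrac12\Lambda_\theta|\delta_y|^2,\qquad
\frac1{\Lambda_\theta}\equiv\frac{\cos^2(\theta/2)}{\Lambda_0}+\frac{\sin^2(\theta/2)}{\Lambda_\pi}. \tag{7}$$

We next relate these stiffnesses to the tips. Take any arrangement of tips with period $N$. Let $W$ now denote the $2N\times2N$ matrix obtained from Eq. (5) by summing over periodic images. Let $A$ be the diagonal matrix of the $a_n$, each repeated for the two components.

We measure distance behind each tip by $r=a_n-x$ and write $\hat f(z)=\int f(r)e^{-zr}dr$, with $z=-iq$. In these coordinates the normalized interaction is

$$S(z)=\frac{4}{E\alpha}\,e^{-zA}We^{zA}=I+\hat\kappa(z). \tag{8}$$

For real $q$ this matrix is Hermitian and positive definite. Its smoothness and large-$q$ behavior make $\kappa$ bounded, continuous and integrable, with $\kappa(-r)=\kappa(r)^\dagger$.

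We use the following theorem of Gohberg and Krein [14]. A positive definite matrix function $I+\hat\kappa$ with integrable $\kappa$ factors uniquely as $S_-S_+$, where $S_\pm-I$ and $S_\pm^{-1}-I$ are transforms of integrable functions supported on $\pm r>0$. The associated convolution operator on the half line is invertible in $L^1$ and $L^2$. Because $\kappa$ depends smoothly on $A$, this invertibility implies that the factors do too.

Consider a load $p=e^{-\zeta x}$ with $\operatorname{Re}\zeta<0$. Let $\mathbf 1$ be the vector with normal components one and tangential components zero. The crack faces are free when

$$\tfrac14E\alpha\,S\hat\delta-\frac{e^{-\zeta A}\mathbf 1}{z-\zeta}$$

is the transform of a function supported on $r<0$. We write $\alpha=(\ell^{-1}-z)^{1/2}(\ell^{-1}+z)^{1/2}$, divide by the factors analytic on the left, and separate the pole. The finite-energy solution is

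$$\tfrac14E(\ell^{-1}+z)^{1/2}S_+\hat\delta=\frac{\Psi(\zeta)\mathbf 1}{(\ell^{-1}-\zeta)^{1/2}(z-\zeta)},\qquad \Psi(z)\equiv S_-^{-1}e^{-zA}.$$

Comparing its large-$z$ limit with the tip opening $\delta\simeq(8K/E)(r/2\pi)^{1/2}$ gives the vector of all the intensity factors,

$$\mathbf K=\Big(\frac{2}{\ell^{-1}-\zeta}\Big)^{1/2}\Psi(\zeta)\mathbf 1 . \tag{9}$$

We do not need the factors explicitly. Write $S_+^{-1}=I-\hat\rho$. The relation $SS_+^{-1}=S_-$ implies

$$\rho+\kappa*\rho=\kappa\qquad(r>0). \tag{10}$$

Thus $\rho$ is bounded, continuous and square integrable. As $z\to+\infty$, $S_+=I+m/z+o(1/z)$, where

$$m=\rho(0^+)=\kappa(0)-\int_0^\infty\kappa^\dagger\rho\,dr. \tag{11}$$

This matrix controls the response to any motion of the tips, as we show by the dressing argument of Zakharov and Shabat [15]. Put $\Phi=S_+e^{-zA}$. The product $\Psi^{-1}\Phi=4W/(E\alpha)$ does not depend on $A$, so $\dot\Phi\Phi^{-1}=\dot\Psi\Psi^{-1}$ on the imaginary axis. The two sides are analytic in opposite half planes, continuous up to the axis, and $O(|z|)$. By Liouville's theorem they equal one polynomial of degree at most one. Evaluating

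$$\dot\Phi\Phi^{-1}=\dot S_+S_+^{-1}-zS_+\dot AS_+^{-1}$$

as $z\to+\infty$ identifies this polynomial as $-z\dot A-[m,\dot A]$. Equation (9) now gives

$$\dot{\mathbf K}=\dot A\,\mathbf K[p']-[m,\dot A]\,\mathbf K, \tag{12}$$

where $\mathbf K[p']$ is the intensity produced by the load $p'$.

By Eq. (9), $\mathbf K$ is the integral of the load against an integrable weight function. Fourier superposition therefore extends Eq. (12) to bounded loads which are smooth apart from jumps away from the tips.

It also extends to loads growing like $e^{-\zeta x}$ with $0<\zeta<1/\ell$. To see this, suppose $W$ were singular at a complex wavenumber $q+i\eta$ with $|\eta|<1/\ell$. Some strip would then have a nonzero traction-free solution $\mathbf u(y)e^{i(q+i\eta)x}$. Multiply the equation for $\mathbf u(y)$ by $\bar{\mathbf u}$, integrate across the strip and take the real part. The result is that a nonnegative elastic energy plus

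$$\int\big[(k-M\eta^2)|u_x|^2+(k-\mu\eta^2)|u_y|^2\big]dy$$

vanishes, which is impossible. Hence $S_-^{-1}=S_+S^{-1}$ continues analytically to $\operatorname{Re}z<1/\ell$, and the weight function has the required exponential decay.

The matrix $m$ is Hermitian, and for any constant vector $c$,

$$c^\dagger mc=\min_{f\in L^2(0,\infty)}\int\Big[(c+\hat f)^\dagger(S-I)(c+\hat f)+|\hat f|^2\Big]\frac{dq}{2\pi}. \tag{13}$$

Indeed, by Parseval's identity the integral equals

$$c^\dagger\kappa(0)c+2\operatorname{Re}\int_0^\infty f^\dagger\kappa c\,dr+\int_0^\infty f^\dagger(f+\kappa*f)\,dr .$$

This is strictly convex in $f$. By Eq. (10) its minimum is at $f=-\rho c$, and by Eq. (11) its value there is $c^\dagger mc$. Equation (13) is a continuous version of the extremal problem of prediction theory [16]. It shows that *$m$ increases with $S$*. For a scalar $S$, splitting $\ln S$ by a Cauchy integral gives

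$$m=\int\ln S\,\frac{dq}{2\pi}. \tag{14}$$

We can now treat the flat array. Both $S$ and $m$ separate into $2\times2$ Bloch blocks. Let $m_\theta$ be the normal-normal entry of the block of $m$. In the steady state $\mathbf K=K_c\mathbf 1$, $\mathbf K[p']=-gK_c\mathbf 1$ and $m\mathbf 1=m_0\mathbf 1$. For a perturbation $\delta a_n\propto e^{in\theta}$, Eq. (12) gives the change of opening intensity

$$\delta K_n=-K_c\,[g-(m_0-m_\theta)]\,\delta a_n .$$

The sliding intensity enters $|K_n|^2$ only at second order. By Eq. (3), the growth rate of the mode is

$$2K_c^2V'(K_c^2)\,[(m_0-m_\theta)-g]. \tag{15}$$

Take $c$ in Eq. (13) to be the unit normal vector. By Eq. (7), the integrand is at least

$$\Big(\frac{2\Lambda_\theta}{E\alpha}-1\Big)|1+\hat f_y|^2+|\hat f_y|^2 ,$$

since the two terms in $|\hat f_x|^2$ cancel. This is the integrand of a scalar problem, whose minimum is given by Eq. (14). At $\theta=0$ and $\pi$ the block is diagonal and the bound is exact. Therefore

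$$m_0-m_\theta\le\frac1\pi\int_0^\infty\ln\Big[\cos^2\frac\theta2+\frac{\Lambda_0}{\Lambda_\pi}\sin^2\frac\theta2\Big]dq, \tag{16}$$

with equality at $\theta=\pi$. Because $\Lambda_0>\Lambda_\pi$, the right side has its only maximum there. This proves our main result.

*For every spacing, adhesion and front profile, the alternating mode has a strictly larger growth rate than any other mode. All modes decay if and only if*

$$\boxed{\,g>J(\lambda)\equiv\frac1\pi\int_0^\infty\ln\frac{\Lambda_0(q)}{\Lambda_\pi(q)}\,dq .\,} \tag{17}$$

*The function $J$ is independent of the front and decreases strictly with $\lambda$.*

For $\lambda\ll\ell$, letting $k\to0$ in Eq. (6) gives $J\simeq C/\lambda$, with a constant independent of $\nu$:

$$C=\frac1\pi\int_0^\infty\ln\Big[\coth^2\!\frac t2\;\frac{\sinh t+t}{\sinh t-t}\Big]dt\approx4.11 . \tag{18}$$

To evaluate it, we expand the logarithm to get $C=\pi/2+(2/\pi)\sum_{n\ \mathrm{odd}}I_n/n$, where $I_n=\int_0^\infty(t/\sinh t)^ndt$. We use $I_1=\pi^2/4$, $I_3=\pi^2(12-\pi^2)/16$, and Laplace's approximation $I_n\simeq(3\pi/2n)^{1/2}[1+3/(20n)]$ for the rest.

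For $\lambda\gg\ell$, small $q$ dominates and $\ln(\Lambda_0/\Lambda_\pi)\simeq4e^{-\alpha\lambda}$. Then

$$J\simeq\Big(\frac{8}{\pi\lambda\ell}\Big)^{1/2}e^{-\lambda/\ell}. \tag{19}$$

Equation (12) also describes perturbations of finite size. Take period two, with $\Delta=a_1-a_2$. Every crack lies on a mirror line, so there is no sliding and we need only the real $2\times2$ normal block of $m$. Write $j(\Delta)=m_{12}$.

The shift in Eq. (8) is unitary, so the normal block of $S$ has eigenvalues $2\Lambda_0/(E\alpha)$ and $2\Lambda_\pi/(E\alpha)$ for every $\Delta$. By Eq. (13), the eigenvalues of $m$ lie between $m_\pi$ and $m_0$. Hence

$$|j(\Delta)|\le J/2=j(0). \tag{20}$$

Let $\Sigma=K_1+K_2$ and $D=K_2-K_1$. For $p\propto e^{-\zeta x}$ and fixed mean tip position $\bar a$, Eq. (12) becomes

$$\frac{dD}{d\Delta}=\Big(\frac\zeta2-j\Big)\Sigma,\qquad \frac{d\Sigma}{d\Delta}=\Big(\frac\zeta2+j\Big)D . \tag{21}$$

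An exponential front $s\propto e^{-x/L}$ with $L>\ell$ has $\zeta=g=1/L$. If $g>J$, both coefficients in Eq. (21) are positive for all $\Delta$. Starting from $D=0$ and $\Sigma>0$, we find that $D$ and $\Sigma$ are positive for all $\Delta>0$. Thus $K_2>|K_1|$, and the lagging cracks always move faster.

Since both intensities are proportional to $e^{-\bar a/L}$, Eq. (3) keeps $\bar a$ bounded, and so $\Delta\to0$. *For an exponential front, a linearly stable array recovers from an alternating perturbation of any amplitude.*

### B. Crack spacing

For a flat array, Eq. (9) is scalar and gives $K(a)=\int_0^\infty w(r)p(a-r)\,dr$. The transform $F=\hat w$ has no zeros in the right half plane, and $|F|^2=E/\Lambda_0$ on the imaginary axis. For real $z>0$, Poisson's formula gives

$$F(z)=\exp\Big[\frac z\pi\int_0^\infty\frac{\ln(E/\Lambda_0)}{z^2+q^2}\,dq\Big],\qquad F(0)^2=(1-\nu^2)\,\ell\tanh\frac{\lambda}{2\ell}. \tag{22}$$

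The value of $F(0)$ agrees with the uniform-stress result of Ref. [11]. Equation (22) determines $g$ for any front, and we work out two cases.

In a uniform gradient $s'<0$, Eq. (2) gives $p=s$, so $g=|s'|F(0)/K_c$. This increases with $\lambda$, while $J$ decreases from infinity to zero. *The stable spacings are therefore exactly $\lambda>\lambda_*$, where $\lambda_*$ is the unique root of*

$$K_cJ(\lambda_*)=|s'|\Big[(1-\nu^2)\,\ell\tanh\frac{\lambda_*}{2\ell}\Big]^{1/2}. \tag{23}$$

A steeper gradient always lowers $\lambda_*$. The limiting forms are

$$\lambda_*\simeq\Big[\frac{2C^2K_c^2}{(1-\nu^2)s'^2}\Big]^{1/3}\quad(\lambda_*\ll\ell),\qquad
\lambda_*\simeq\ell\ln\frac{K_c}{|s'|\ell^{3/2}}\quad(\lambda_*\gg\ell). \tag{24}$$

Equation (23) sets a decreasing function of $\lambda_*/\ell$ equal to $|s'|\ell^{3/2}/K_c$. The ratio $\lambda_*/\ell$ thus decreases with $\ell$, and

$$\lambda_*(\ell_2)<(\ell_2/\ell_1)\,\lambda_*(\ell_1)\qquad\text{for }\ell_2>\ell_1 . \tag{25}$$

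For a perfectly sharp front, $s=\sigma_0$ for $x<0$ and $s=0$ for $x>0$. Behind the front, $p=\sigma_0(1-\frac12\nu e^{x/\ell})$. For $a\le0$ we then have

$$K(a)=K_\infty(1-Be^{a/\ell}),\qquad K_\infty=\sigma_0F(0),\qquad B=\frac{\nu F(1/\ell)}{2F(0)} . \tag{26}$$

A steady state behind the front has $\ell g=K_\infty/K_c-1$. In terms of the dimensionless load $\Omega=(1-\nu^2)\sigma_0^2\ell/K_c^2$, it is stable if and only if

$$\Omega\tanh\frac{\lambda}{2\ell}>[1+\ell J(\lambda)]^2 . \tag{27}$$

For $\Omega>1$, monotonicity again gives a unique threshold $\lambda_*$.

To check that these states exist, use a trial field with $u_x=0$ in the strip energy. It gives $\Lambda_0\le M\tilde\alpha\coth(\tilde\alpha\lambda/2)$, where $\tilde\alpha^2=\ell^{-2}+\mu q^2/M$. Hence $\Lambda_0(q)/\Lambda_0(0)\le(1+q^2\ell^2/2)^{1/2}$, and for $\nu>0$ Eq. (22) yields

$$B\ge\tfrac12\nu\,(1+2^{-1/2})^{-1/2}>3\nu/8 .$$

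Thus, throughout $1<\Omega\le(1-3\nu/8)^{-2}$, every spacing with $K_\infty>K_c$ has a steady state behind the front.

Insertion of new cracks supplies an upper limit. By the known energy balance [11], a long crack can run midway between two existing ones only for $\lambda\ge\lambda_+$, where

$$\Omega\,[2\tanh(\lambda_+/4\ell)-\tanh(\lambda_+/2\ell)]=1 .$$

For $\Omega=1+\omega$ with $\omega\to0^+$, this condition and Eqs. (19) and (27) give

$$\lambda_*=\ell\,[\ln(2/\omega)+o(1)],\qquad \lambda_+=2\ell\,[\ln(4/\omega)+o(1)] . \tag{28}$$

The band $\lambda_*<\lambda<\lambda_+$ is then wider than a factor of two. A spacing and its double can both propagate stably under the same conditions, and neither can be halved.

In this regime we can also find whether the instability saturates, although only to leading order in $\epsilon=e^{-\lambda/\ell}$ and $\ell/\lambda$. After the scalar part of $S$ is factored out, the first term of Eq. (11) gives

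$$j\simeq\int\frac{\Lambda_0-\Lambda_\pi}{\Lambda_0+\Lambda_\pi}\cos(q\Delta)\,\frac{dq}{2\pi},\qquad
\int_0^\Delta j\,d\Delta'\simeq\epsilon\,\mathrm{erf}\frac{\Delta}{\sqrt{2\lambda\ell}} .$$

We apply Eq. (21) to the two terms of $p$, which have $\zeta=0$ and $\zeta=-1/\ell$. This gives

$$\frac{K_{1,2}}{K_c}-1\simeq\ell g\pm\epsilon\,\mathrm{erf}\frac{\Delta}{\sqrt{2\lambda\ell}}-Be^{a_{1,2}/\ell}. \tag{29}$$

A staggered steady state therefore requires $\epsilon\,\mathrm{erf}(bX)=\ell g\tanh X$, where $X=\Delta/2\ell$ and $b=(2\ell/\lambda)^{1/2}$.

For $b<\sqrt\pi/2$, the function $e^{-b^2t^2}-\mathrm{sech}^2t$ changes sign once on $t>0$, from positive to negative, and has a positive integral. Hence $\mathrm{erf}(bX)>(2b/\sqrt\pi)\tanh X$ for all $X>0$. Since $2b\epsilon/\sqrt\pi\simeq\ell J$, staggered steady states exist only for $g>J$, and the bifurcation is subcritical.

For $g<J$ we also have $\ell g<\epsilon$. Equation (29) then shows that cracks which fall far behind have $K_2<K_c$. They cannot keep up, and the spacing at the front doubles.

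At larger loads the tips can lie ahead of the sharp front. Differentiating Eq. (2), we find for $a\ne0$

$$K'(a)=-(1-\nu)\sigma_0w(a)-\frac{\nu\sigma_0}{2\ell}\int_0^\infty w(r)e^{-|a-r|/\ell}dr, \tag{30}$$

where $w=0$ for $a<0$. Since $w(a)\simeq(2/\pi a)^{1/2}$ at small positive $a$, $g$ diverges as $a\to0^+$. *A steady array of any spacing is stable if its tips lie sufficiently close ahead of a sharp front.*

Finally, let the substrate become slippery at fixed $\lambda$. The energy density is at least $E|e_{yy}|^2/2$, so $\Lambda_0\ge2E/\lambda$ and $|F|^2\le\lambda/2$. By Parseval's identity the integral in Eq. (30) is at most $(\lambda/2)^{1/2}$ in magnitude. The last term therefore vanishes as $\ell\to\infty$, and Eq. (17) becomes

$$(1-\nu)\,\sigma_0\,w(a)>CK_c/\lambda, \tag{31}$$

with $w$ the weight function of a free plate.

For $q\lambda\ll1$, Eq. (6) reduces in this limit to $\Lambda_0\simeq2(Eq^2+k)/(\lambda\alpha^2)$. Equation (22) then gives $B\to\nu/(1+\sqrt{1-\nu^2})$ and $K_\infty^2\to(1-\nu^2)\sigma_0^2\lambda/2$. Thus $\ell$ disappears both from Eq. (31) and from the condition $K(a)=K_c$ for tips near the front.

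## IV. Discussion

Equation (16) establishes the selection of the alternating mode, which was argued heuristically in Ref. [12]. It does so without truncating the interactions between distant cracks. Equation (31) also fixes the onset of stability for a sharp front with vanishing adhesion. It occurs exactly when the tips reach the front, at $a=0$, close to Jagla's numerical estimate $a\simeq-0.038\lambda$.

The exponent 2/3 in Eq. (24) is the one found by Hayakawa [10] for free plates. Equation (23) supplies the coefficient for the present model and the complete crossover to a logarithmic law when adhesion dominates.

The results suggest the following account of the step experiments of Ref. [2]. Suppose that the step changes $\ell$ but not the front profile. On teflon $\ell$ is large, and it drops out of the stability condition for either front shape, by Eqs. (24) and (31). A stable array then remains stable beyond the step.

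On sandpaper $\ell$ is of order $d$. If this is short compared with the front width and the spacing, the second form of Eq. (24) applies, and $\lambda_*$ grows almost in proportion to $d$. An array whose spacing lies between the old and new values of $\lambda_*$ becomes unstable, and alternate cracks fall behind fastest. By Eq. (25), the doubled spacing is stable whenever $\ell$ increases by at most a factor of two. A 50% step can thus double the spacing once but never requires a second doubling.

The front speed enters only through $s(x)$ and $K_c$. It has no effect for a sharp front in the Griffith limit, and only a logarithmic effect for a broad front with firm adhesion. This is consistent with the insensitivity to speed reported in Ref. [2]. These comparisons are qualitative, since neither $\ell$ nor the stress profile was measured there.

The model has limitations. It replaces friction by a linear restoring force, takes the moduli to be uniform, and omits secondary cracks, contact between crack faces and drying through the cracks. It also keeps the paths straight. The alternating mode preserves the mirror symmetry about every crack, so $g<J$ implies instability even when the cracks are free to turn. The converse concerns tip positions only, and does not exclude wavy paths or describe the lateral ordering of an irregular array. Permanent loss of the lagging cracks has been derived only at leading order, in the regime of Eq. (29).

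## V. Conclusions

A flat array of straight shrinkage cracks is linearly stable precisely when the logarithmic decay rate of its stress intensity exceeds the integral $J(\lambda)$ of Eq. (17). The first instability is always the alternating one. For an exponential front, the same condition ensures recovery from alternating perturbations of any size. Equations (23) and (27) give the lower edge of the range of stable spacings inferred from directional drying experiments. They could be tested by measuring the stress profile and the length $\ell$ together with the spacing.

## References

[1] C. Allain and L. Limat, Phys. Rev. Lett. **74**, 2981 (1995).

[2] K. A. Shorlin, J. R. de Bruyn, M. Graham, and S. W. Morris, Phys. Rev. E **61**, 6950 (2000); arXiv:patt-sol/9911003.

[3] T. S. Komatsu and S. Sasa, Jpn. J. Appl. Phys. **36**, 391 (1997).

[4] S. Nemat-Nasser, L. M. Keer, and K. S. Parihar, Int. J. Solids Struct. **14**, 409 (1978).

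[5] Z. P. Bažant, H. Ohtsubo, and K. Aoh, Int. J. Fract. **15**, 443 (1979); Z. P. Bažant and A. B. Wahab, J. Eng. Mech. Div. ASCE **105**, 873 (1979).

[6] H.-A. Bahr, U. Bahr, and A. Petzold, Europhys. Lett. **19**, 485 (1992).

[7] T. Boeck, H.-A. Bahr, S. Lampenscherf, and U. Bahr, Phys. Rev. E **59**, 1408 (1999); M. Hofmann et al., Int. J. Fract. **141**, 345 (2006).

[8] H.-A. Bahr et al., J. Mech. Phys. Solids **58**, 1411 (2010).

[9] H.-B. Mühlhaus, K. T. Chau, and A. Ord, Int. J. Fract. **77**, 1 (1996).

[10] Y. Hayakawa, Phys. Rev. E **50**, R1748 (1994).

[11] Z. C. Xia and J. W. Hutchinson, J. Mech. Phys. Solids **48**, 1107 (2000).

[12] E. A. Jagla, Phys. Rev. E **65**, 046147 (2002); arXiv:cond-mat/0202119.

[13] B. Derrida and V. Hakim, Phys. Rev. A **45**, 8759 (1992).

[14] I. C. Gohberg and M. G. Krein, Amer. Math. Soc. Transl. (2) **14**, 217 (1960).

[15] V. E. Zakharov and A. B. Shabat, Funct. Anal. Appl. **13**, 166 (1979).

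[16] H. Helson and D. Lowdenslager, Acta Math. **99**, 165 (1958).
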